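\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}

\newcommand{\Rf}{\mathbf{R}}
\newcommand{\Tf}{\mathbf{T}}
\newcommand{\Pf}{\mathbf{P}}
\newcommand{\Hf}{\mathbf{H}}
\newcommand{\If}{\mathbf{I}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\tf}{\mathbf{t}}
\newcommand{\Ts}{\mathsf{T}}
\newcommand{\Zs}{\mathsf{Z}}
\newcommand{\Xs}{\mathsf{X}}
\newcommand{\As}{\mathsf{A}}
\newcommand{\Gs}{\mathsf{G}}
\newcommand{\Es}{\mathsf{E}}
\newcommand{\ps}{\mathsf{p}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sdet}{sdet}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\res}{Res}

\title{\bf Supersymmetric spin chains and the Ruijsenaars-Schneider model:\\
a proof by Liouville's theorem}
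\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the quantum-classical correspondence of Tsuboi,
Zabrodin and Zotov between the inhomogeneous $gl(N|M)$ spin chains of the XXX
type and the Ruijsenaars-Schneider model. When the spin chain Hamiltonians are
substituted into the Lax matrix, the traces of its powers have no poles in the
inhomogeneity parameters. They are therefore constant and can be evaluated at
infinity, where the sites decouple. The argument needs only the Yang-Baxter
equation and unitarity, and the grading plays no part in it. We also give a
short proof of the version for arbitrary solutions of the nested Bethe
equations, and we show that the same absence of poles makes the master
T-operator a tau-function of the mKP hierarchy.
\end{abstract}

\tableofcontents

\section{Introduction}

The graded magnets of \cite{Kulish} are spin chains built from the $R$-matrix
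$\Rf(x)=\If+\eta\Pf/x$, where $\Pf$ is the graded permutation of two copies of
$\mathbb{C}^{N|M}$. Take such a chain on $L$ sites, with inhomogeneity
parameters $x_1,\ldots,x_L$ and twist $\g=\diag(g_1,\ldots,g_K)$, $K=N+M$. The
residues of its transfer matrix are commuting Hamiltonians
$\Hf_1,\ldots,\Hf_L$. Form the $L\times L$ matrix
\begin{equation}\label{Z}
\Zs_{ij}=\frac{\eta\,\Hf_i}{x_j-x_i+\eta}\,.
\end{equation}
This is the Lax matrix of the rational Ruijsenaars-Schneider (RS) model
\cite{RS} with coordinates $x_i$ and velocities $-\eta\Hf_i$. The main result
of Tsuboi, Zabrodin and Zotov \cite{TZZ}, the quantum-classical (QC)
correspondence, says that for every grading
\begin{equation}\label{QC}
\det(z-\Zs)=\prod_{a=1}^{K}(z-g_a)^{\mathbf{M}_a},
\end{equation}
where the operator $\mathbf{M}_a$ counts the sites in the state $a$.

Two proofs are given in \cite{TZZ}. The first follows \cite{AKLTZ}. The
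Cherednik-Bazhanov-Reshetikhin (CBR) formulas for the fused transfer matrices
show that their generating function, the master T-operator, is a tau-function
of the modified Kadomtsev-Petviashvili (mKP) hierarchy, and $\Zs$ then emerges
from the motion of its zeros. The second starts from the nested Bethe ansatz
and iterates a determinant identity of Gorsky, Zabrodin and Zotov \cite{GZZ}.
The authors of \cite{TZZ} ask for a more conceptual argument.

The subject has been revisited several times. For $gl(N)$, Zabrodin \cite{Z25}
gave a simpler proof which makes no explicit use of the Bethe equations. It is
set within the mKP theory and so rests on the tau-function property, for which
see also \cite{T26}. A geometric explanation passes through difference opers
and the Wronskian form of the Bethe equations \cite{KSZ,K26}. The
correspondence is also a limit of the relation between the quantum
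Knizhnik-Zamolodchikov equations and the quantum RS model. In the treatment of
that relation in \cite{ZZ,GrZZ}, however, (\ref{QC}) is an input, quoted from
\cite{TZZ}.

The proof offered here uses no fusion, Bethe ansatz, soliton theory or Hecke
algebras, and no diagonalization. We regard $\tr\Zs^n$ as a rational function
of $x_1,\ldots,x_L$ and make three observations.
\begin{itemize}
\item It has no pole at $x_i-x_j=\eta$, because unitarity of the $R$-matrix
makes $\Hf_i\Hf_j$ vanish there.
\item It has no pole at $x_i=x_j$, because it is a contour integral of transfer
matrices, and these are regular when two inhomogeneities meet.
\item When the $x_i$ move far apart, $\Zs$ tends to the diagonal matrix of the
one-site twists $\g^{(i)}$.
\end{itemize}
Hence $\tr\Zs^n=\sum_i(\g^{(i)})^n$, which is (\ref{QC}).

The closest precedent known to us is the work of Mukhin, Tarasov and Varchenko
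\cite{MTV} on the Gaudin model. They prove the analogue of (\ref{QC}) from the
$(gl_N,gl_n)$ duality and completeness of the Bethe ansatz. As a consequence
they find, in their Section 5, that the invariants of the pair of
Calogero-Moser matrices become polynomials in the inhomogeneities. We argue in
the opposite direction: polynomiality can be seen directly, and the
correspondence follows from it. Cancellation of poles is itself a traditional
way to prove scalar identities such as (\ref{scalar}) below.

\paragraph{Organization of the paper.}
Section 2 sets up the chain and records a property of the product of two
Hamiltonians. Section 3 proves (\ref{QC}), and the proof of the main theorem
ends there. The next two sections are independent of each other and cover the
remaining forms in which the results of \cite{TZZ} are stated. Section 4 treats
an arbitrary solution of the Bethe equations (Theorem 5.1 of \cite{TZZ}).
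Section 5 obtains the mKP bilinear identity (Theorem 2.1 of \cite{TZZ}) without
the CBR formulas. Section 6 contains some remarks, and the appendix works out
the case of two sites.

\paragraph{The notation.}
The parity of an index $a\in\{1,\ldots,K\}$ is $\ps(a)\in\{0,1\}$, with even
and odd indices in any order. The $\e_{ab}$ are matrix units, tensor products
are graded, and a superscript $(i)$ marks an operator acting at the $i$th site.
We write $\str$ and $\sdet$ for the supertrace and superdeterminant. The
symbols $\tr$ and $\det$ refer to ordinary matrices, whose entries may be
commuting operators, and $\Xs=\diag(x_1,\ldots,x_L)$. The number $\eta\neq0$ is
fixed. Numerical values of the inhomogeneities are subject, as in \cite{TZZ},
to $x_i-x_j\neq0,\pm\eta$ for $i\neq j$.

\section{The spin chain and its Hamiltonians}

\subsection{The transfer matrix}

The graded permutations
$\Pf_{ij}=\sum_{a,b}(-1)^{\ps(b)}\e_{ab}^{(i)}\e_{ba}^{(j)}$ multiply as
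transpositions do, and they satisfy $\Pf_{ij}\g^{(i)}=\g^{(j)}\Pf_{ij}$ and
$\str_0\Pf_{0j}=\If$. Here $0$ labels an auxiliary copy of $\mathbb{C}^{N|M}$.
Put $\Rf_{ij}(x)=\If+\eta\Pf_{ij}/x$, and abbreviate $\Rf_{ij}(x_i-x_j)$ to
$\Rf_{ij}$. The Yang-Baxter equation and unitarity read
\begin{equation}\label{YB}
\Rf_{ij}\Rf_{ik}\Rf_{jk}=\Rf_{jk}\Rf_{ik}\Rf_{ij},\qquad
\Rf_{ij}\Rf_{ji}=\Bigl(1-\frac{\eta^2}{(x_i-x_j)^2}\Bigr)\If .
\end{equation}
The transfer matrix and the Hamiltonians act in
$\mathcal{V}=(\mathbb{C}^{N|M})^{\otimes L}$ and are defined by
\begin{equation}\label{T}
\Tf(x)=\str_0\bigl(\Rf_{0L}(x-x_L)\cdots\Rf_{01}(x-x_1)\,\g^{(0)}\bigr)
=\str\g\cdot\If+\sum_{j=1}^{L}\frac{\eta\,\Hf_j}{x-x_j}\,.
\end{equation}
We use the standard consequence of the Yang-Baxter equation that
$[\Tf(x),\Tf(x')]=0$ \cite{Kulish}, so the $\Hf_j$ commute. In the residue at
$x=x_j$ the permutation $\Pf_{0j}$ turns the label $0$ of the other factors
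into $j$, which gives
\begin{equation}\label{H}
\Hf_j=\Rf_{j,j-1}\cdots\Rf_{j1}\;\g^{(j)}\;\Rf_{jL}\cdots\Rf_{j,j+1}.
\end{equation}
These operators preserve the weight spaces $\mathcal{V}(\{M_a\})$, on which
$\mathbf{M}_a=\sum_i\e_{aa}^{(i)}$ takes the value $M_a$.

\subsection{The product of two Hamiltonians}

The following computation is familiar from the compatibility of the quantum
Knizhnik-Zamolodchikov equations \cite{FR}.

\begin{lem}\label{lem:HH}
For $i\neq j$ the product $\Hf_i\Hf_j$ equals $1-\eta^2/(x_i-x_j)^2$ times a
product of twists and matrices $\Rf_{kl}$.
\end{lem}

\paragraph{Proof.}
Let $i<j$ and put $\mathbf{A}_l=\Rf_{l,j-1}\cdots\Rf_{l,i+1}$ for $l=i,j$. By
(\ref{H}), $\Hf_i$ ends with $\Rf_{ij}\mathbf{A}_i$ and $\Hf_j$ begins with
$\mathbf{A}_j\Rf_{ji}$. Factors acting at disjoint pairs of sites commute, so
$\mathbf{A}_i\mathbf{A}_j$ is the ordered product of the pairs
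$\Rf_{ik}\Rf_{jk}$, $i<k<j$. Moving $\Rf_{ij}$ through these pairs by
(\ref{YB}), we get
\[
\Rf_{ij}\mathbf{A}_i\mathbf{A}_j\Rf_{ji}
=\mathbf{A}_j\mathbf{A}_i\Rf_{ij}\Rf_{ji}
=\Bigl(1-\frac{\eta^2}{(x_i-x_j)^2}\Bigr)\mathbf{A}_j\mathbf{A}_i .
\qquad\blacksquare
\]

\section{The QC correspondence}

\subsection{Absence of poles}

We allow powers of $\Xs$ in the next lemma because this costs nothing. They
will be needed only in Section 5.

\begin{lem}\label{lem:poly}
For any $n\geq1$ and $m_1,\ldots,m_n\geq0$ the operator
$\mathbf{W}=\tr(\Xs^{m_1}\Zs\cdots\Xs^{m_n}\Zs)$ is a polynomial in
$x_1,\ldots,x_L$.
\end{lem}

\paragraph{Proof.}
With $i_{n+1}=i_1$ we have
\begin{equation}\label{sum}
\mathbf{W}=\sum_{i_1,\ldots,i_n}\;\prod_{k=1}^{n}
\frac{x_{i_k}^{m_k}\,\eta\,\Hf_{i_k}}{x_{i_{k+1}}-x_{i_k}+\eta}\,.
\end{equation}
This is a rational function whose denominator is a product of linear factors
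$x_j-x_i+\eta$ and $x_i-x_j$ with $i\neq j$. It suffices to show that it is
regular at a generic zero of each of these factors.

Suppose that $x_j-x_i+\eta$ occurs $r$ times in the denominator of a term of
(\ref{sum}). Then $(i_k,i_{k+1})=(i,j)$ for $r$ values of $k$, so the numerator
contains $(\Hf_i\Hf_j)^r$. By Lemma \ref{lem:HH} this cancels the pole.

Now take a point $(x_1^0,\ldots,x_L^0)$ whose coordinates may coincide, but no
two of which differ by $\eta$. Let $U$ be a union of discs around the $x_i^0$,
so small that no two points of its closure differ by $\eta$. For distinct
$x_1,\ldots,x_L\in U$, the pole expansion (\ref{T}) and the residue theorem
turn (\ref{sum}) into
\begin{equation}\label{int}
\mathbf{W}=\oint_{\partial U}\!\cdots\oint_{\partial U}\;\prod_{k=1}^{n}
\frac{y_k^{m_k}\,\Tf(y_k)}{y_{k+1}-y_k+\eta}\,\frac{dy_k}{2\pi\mathrm{i}}\,,
\qquad y_{n+1}=y_1 .
\end{equation}
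The product formula in (\ref{T}) shows that for $y\in\partial U$ the operator
$\Tf(y)$ is holomorphic in $(x_1,\ldots,x_L)$ on all of $U^L$. Hence so is
$\mathbf{W}$, and there is no pole at $x_i=x_j$. $\blacksquare$

\subsection{The spectrum of the Lax matrix}

\begin{theor}\label{th:main}
The operator identity (\ref{QC}) holds for all $N$, $M$, $L$, every grading and
every diagonal twist. In particular, if each $\Hf_i$ in (\ref{Z}) is replaced
by its eigenvalue $H_i$ on a common eigenvector in $\mathcal{V}(\{M_a\})$, the
resulting matrix has the spectrum
\[
\bigl(\underbrace{g_1,\ldots,g_1}_{M_1},\;\ldots,\;
\underbrace{g_K,\ldots,g_K}_{M_K}\bigr).
\]
\end{theor}

\paragraph{Proof.}
Take distinct $x_i$, replace them by $\rho x_i$ and let $\rho\to\infty$. Then
$\Rf_{ij}\to\If$, so $\Hf_i\to\g^{(i)}$ and
$\Zs\to\diag(\g^{(1)},\ldots,\g^{(L)})$. By Lemma \ref{lem:poly}, $\tr\Zs^n$ is
a polynomial. It has a finite limit along every generic ray, so it is constant:
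\[
\tr\Zs^n=\sum_{i=1}^{L}\bigl(\g^{(i)}\bigr)^n,\qquad n\geq1 .
\]
Newton's identities now give
$\det(z-\Zs)=\prod_i(z-\g^{(i)})=\prod_a(z-g_a)^{\mathbf{M}_a}$. $\blacksquare$

\subsection{Algebraic equations for the spectrum}

Expand $\det(z-\Zs)$ in principal minors and evaluate them by Cauchy's
determinant formula. Theorem \ref{th:main} then becomes the system of
\cite{TZZ} for the eigenvalues of the Hamiltonians:
\[
\sum_{|I|=n}\;\prod_{i\in I}H_i\prod_{\substack{i,j\in I\\ i<j}}
\Bigl(1-\frac{\eta^2}{(x_i-x_j)^2}\Bigr)^{-1}
=e_n\bigl(\underbrace{g_1,\ldots,g_1}_{M_1},\ldots,
\underbrace{g_K,\ldots,g_K}_{M_K}\bigr),\qquad n=1,\ldots,L .
\]
Here $I$ runs over subsets of $\{1,\ldots,L\}$ and $e_n$ is the elementary
symmetric polynomial. On a state with all spins equal, every $\Pf_{ij}$ acts as
the same sign $\pm1$, and the system reduces to the classical identity
\begin{equation}\label{scalar}
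\sum_{|I|=n}\;\prod_{i\in I,\;j\notin I}\frac{x_i-x_j\pm\eta}{x_i-x_j}
=\binom{L}{n}.
\end{equation}

\section{The QC correspondence for solutions of the Bethe equations}

Theorem \ref{th:main} applies to every eigenstate. Theorem 5.1 of \cite{TZZ} is
phrased for solutions of the Bethe equations, whether or not they produce a
non-zero vector, so we prove it separately. The descent through the levels is
that of \cite{GZZ,TZZ}. The determinant identity behind it will come from one
partial fraction expansion, and all gradings are treated at once.

\subsection{The Bethe equations}

Let $L=L_0\geq L_1\geq\ldots\geq L_K=0$ and $\sigma_b=(-1)^{\ps(b)}$. Put
$Q_b(x)=\prod_{\alpha=1}^{L_b}(x-\mu_\alpha^b)$, where $\mu_i^0=x_i$, and
\[
\Lambda_b(x)=\sigma_b\,g_b\,
\frac{Q_{b-1}(x+\sigma_b\eta)\,Q_b(x-\sigma_b\eta)}{Q_{b-1}(x)\,Q_b(x)}\,,
\qquad b=1,\ldots,K .
\]
The Bethe ansatz expression for an eigenvalue of $\Tf(x)$ is
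$\sum_b\Lambda_b(x)$. The Bethe equations and the values of the Hamiltonians
are
\begin{equation}\label{BE}
\res_{\mu_\alpha^b}(\Lambda_b+\Lambda_{b+1})=0\quad(1\leq b\leq K-1),
\qquad \eta H_i=\res_{x_i}\Lambda_1 .
\end{equation}
The roots are subject to the usual conditions, which are implicit in
\cite{TZZ}: those of one level are distinct and do not differ by $\pm\eta$, and
neighbouring levels have no root in common.

\begin{theor}\label{th:bethe}
For any solution of (\ref{BE}), the matrix with entries
$\eta H_i/(x_j-x_i+\eta)$ has characteristic polynomial
$\prod_{b=1}^{K}(z-g_b)^{L_{b-1}-L_b}$.
\end{theor}

\subsection{Descent through the levels}

For a polynomial $Q$ with simple roots $u_i$ and a rational function $\Lambda$,
put
\begin{equation}\label{Delta}
\Delta[\Lambda,Q]
=\det\Bigl(z\delta_{ij}-\frac{\res_{u_i}\Lambda}{u_j-u_i+\eta}\Bigr)
=\det\Bigl(z\delta_{ij}-\frac{\sigma\res_{u_i}\Lambda}{u_i-u_j+\sigma\eta}\Bigr),
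\qquad\sigma=\pm1 .
\end{equation}
For $\sigma=-1$ the two matrices coincide. For $\sigma=1$ the equality holds
because $DC$ and $DC^{\mathsf t}$ have the same characteristic polynomial when
$D$ is diagonal. The next lemma is the identity of \cite{GZZ}.

\begin{lem}\label{lem:step}
Let $Q$ and $\tilde Q$ have degrees $n\geq m$, let $\sigma=\pm1$ and
$\kappa=\sigma\eta$, and let
$\Lambda(x)=\sigma g\,Q(x+\kappa)\tilde Q(x-\kappa)/\bigl(Q(x)\tilde Q(x)\bigr)$.
Then
\[
\Delta[\Lambda,Q]=(z-g)^{n-m}\,\Delta[-\Lambda,\tilde Q].
\]
\end{lem}

\paragraph{Proof.}
Both sides are rational in $g$, the roots $u_i$ of $Q$ and the roots $v_\alpha$
of $\tilde Q$, so we may take these generic. Let $W$ and $\tilde W$ be spanned
by the functions $1/(x-u_i)$ and $1/(x-v_\alpha)$ respectively. For
$f=p/Q\in W$, expansion in partial fractions defines maps $A:W\to W$ and
$B:W\to\tilde W$:
\begin{equation}\label{pf}
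\sigma\Lambda(x)f(x+\kappa)
=g\,\frac{\tilde Q(x-\kappa)\,p(x+\kappa)}{Q(x)\,\tilde Q(x)}
=(Af)(x)+(Bf)(x).
\end{equation}
Define also $\tilde A:\tilde W\to\tilde W$ by
$\res_{v_\alpha}\tilde A\tilde f
=-\sigma\tilde f(v_\alpha+\kappa)\res_{v_\alpha}\Lambda$.
By (\ref{Delta}), the characteristic polynomials of $A$ and $\tilde A$ are
$\Delta[\Lambda,Q]$ and $\Delta[-\Lambda,\tilde Q]$.

The function (\ref{pf}) vanishes at $x=v_\alpha+\kappa$. Therefore
\[
\res_{v_\alpha}BAf=\sigma\,(Af)(v_\alpha+\kappa)\res_{v_\alpha}\Lambda
=-\sigma\,(Bf)(v_\alpha+\kappa)\res_{v_\alpha}\Lambda ,
\]
that is, $BA=\tilde AB$. The kernel of $B$ consists of those $f$ for which
$p(x)=\tilde Q(x-\kappa)\,r(x)$ with $r$ a polynomial of degree less than
$n-m$. It has dimension $n-m$, so $B$ is onto and $A$ induces $\tilde A$ on the
quotient. On the kernel, (\ref{pf}) shows that $A$ acts by
$r(x)\mapsto g\,r(x+\kappa)$, whose only eigenvalue is $g$. $\blacksquare$

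\paragraph{Proof of Theorem \ref{th:bethe}.}
The required polynomial is $\Delta[\Lambda_1,Q_0]$. By Lemma \ref{lem:step},
\[
\Delta[\Lambda_b,Q_{b-1}]=(z-g_b)^{L_{b-1}-L_b}\,\Delta[-\Lambda_b,Q_b].
\]
The last factor equals $\Delta[\Lambda_{b+1},Q_b]$ for $b<K$, by the Bethe
equations,\footnote{If $\sigma_b\neq\sigma_{b+1}$, the factor
$\prod_{\gamma\neq\alpha}(\mu_\alpha^b-\mu_\gamma^b-\sigma_b\eta)$ is common to
the two residues in (\ref{BE}) and is usually cancelled. Solutions of the
cancelled equations with $\mu_\alpha^b-\mu_\gamma^b=\pm\eta$ are covered too.
This factor removes the vanishing denominators from the matrix (\ref{Delta})
with $\sigma=-\sigma_b$, so both determinants extend by continuity, and they
remain equal.}
and it equals $1$ for $b=K$. $\blacksquare$

\section{The master T-operator and the mKP hierarchy}

\subsection{The determinant formula}

Let $\pi_\lambda$ be the covariant tensor representation in the space
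$V_\lambda$ labelled by a Young diagram $\lambda$, and let
$\Pf_\lambda^{0j}=\sum_{a,b}(-1)^{\ps(b)}\pi_\lambda(\e_{ab})\otimes\e_{ba}^{(j)}$.
The master T-operator \cite{AKLTZ,TZZ} is the formal series
\begin{equation}\label{master}
\Ts(x,\tf)=\sum_\lambda s_\lambda(\tf)\,\str_{V_\lambda}
\Bigl(\bigl(x-x_L+\eta\Pf_\lambda^{0L}\bigr)\cdots
\bigl(x-x_1+\eta\Pf_\lambda^{01}\bigr)\,\pi_\lambda(\g)\Bigr),
\end{equation}
where $s_\lambda$ are the Schur polynomials in the times
$\tf=\{t_1,t_2,\ldots\}$. Put
\[
\xi(\tf,z)=\sum_{k\geq1}t_kz^k,\qquad \theta_\tf(z)=\sum_{k\geq1}kt_kz^k .
\]
For any even supermatrix $\g$, the supercharacter
$\str_{V_\lambda}\pi_\lambda(\g)$ is the value of $s_\lambda$ at the times
$\frac1k\str\g^k$ \cite{BB,BR}. The Cauchy-Littlewood identity \cite{Mac}
therefore gives $\Ts=e^{\str\xi(\tf,\g)}$ for $L=0$.

In \cite{TZZ} the next formula is deduced from the mKP
hierarchy.\footnote{The factor $\eta$ in front of $\theta_\tf$ is missing in
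Section 3.3 of \cite{TZZ}. The case $L=1$ shows that it is needed.}
We obtain it from Lemma \ref{lem:poly} by sending one site to infinity.

\begin{theor}\label{th:det}
As formal series in $\tf$,
\begin{equation}\label{detf}
\Ts(x,\tf)=e^{\str\xi(\tf,\g)}\det\bigl(x-\Xs+\eta\,\theta_\tf(\Zs)\bigr).
\end{equation}
\end{theor}

\paragraph{Proof.}
We work with one coefficient of the series at a time. For the induction we let
$\g$ be a general even supermatrix, whose entries are independent
supercommuting variables. Section 2 and Lemma \ref{lem:poly} hold for it
without change, since of the twist they use only that $\g^{(i)}\g^{(j)}$
commutes with $\Pf_{ij}$ and that $\Pf_{ij}\g^{(i)}=\g^{(j)}\Pf_{ij}$. The case
$L=0$ was noted above.

A prime will refer to the chain on the sites $2,\ldots,L$. For an operator
$F(\g)$ on that chain, polynomial in the entries of $\g$, the co-derivative of
Kazakov and Vieira \cite{KV} is defined by
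\[
F\bigl((\If+\varepsilon\Pf_{01})\g^{(0)}\bigr)=F(\g)+\varepsilon\,DF(\g),
\qquad\varepsilon^2=0 .
\]
The substitution is legitimate because, when $\varepsilon^2=0$, the entries of
$(\If+\varepsilon\Pf_{01})\g^{(0)}$ in the auxiliary space still supercommute.
The operation $D$ obeys the Leibniz rule. We have
$D\pi_\lambda(\g)=\Pf_\lambda^{01}\pi_\lambda(\g)$ and
$D\str\g^k=k(\g^{(1)})^k$. Together with (\ref{master}) and (\ref{T}) this
gives
\begin{gather}
\Ts=(x-x_1+\eta D)\,\Ts',\qquad
D\,e^{\str\xi(\tf,\g)}=\theta_\tf(\g^{(1)})\,e^{\str\xi(\tf,\g)},\label{rec}\\
\Hf_j=\Hf_j'+\frac{\eta}{x_j-x_1}\,D\Hf_j',\qquad j\geq2 .\label{recH}
\end{gather}

Denote the determinant in (\ref{detf}) by $\Phi$ and let $x_1\to\infty$. Then
$\Zs_{11}=\g^{(1)}+O(x_1^{-1})$, and the other entries of the first row and
column of $\Zs$ are $O(x_1^{-1})$. By (\ref{recH}) the remaining block is
$\Zs'-\eta x_1^{-1}D\Zs'+O(x_1^{-2})$. The same three estimates hold for
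$\theta_\tf(\Zs)$, with $\theta_\tf(\g^{(1)})$ and $\theta_\tf(\Zs')$ in place
of $\g^{(1)}$ and $\Zs'$. Expanding along the first row and column, we get
\begin{align*}
\Phi&=\Bigl(x-x_1+\eta\,\theta_\tf(\g^{(1)})+O(x_1^{-1})\Bigr)
\Bigl(\Phi'-\frac{\eta}{x_1}\,D\Phi'+O(x_1^{-2})\Bigr)+O(x_1^{-2})\\
&=\bigl(x-x_1+\eta\,\theta_\tf(\g^{(1)})+\eta D\bigr)\Phi'+O(x_1^{-1}).
\end{align*}
A determinant is a polynomial in the traces of powers of the matrix, so by
Lemma \ref{lem:poly} $\Phi$ is a polynomial in $x_1$. The remainder
$O(x_1^{-1})$ is therefore zero. Thus $e^{\str\xi(\tf,\g)}\Phi$ obeys the same
recursion (\ref{rec}) as $\Ts$. $\blacksquare$

\subsection{The bilinear identity}

We return to a diagonal twist, with $g_a\neq0$, and let only finitely many of
the times $t_k$, $t_k'$ be non-zero. Write
$\tf\pm[z^{-1}]=\{t_k\pm z^{-k}/k\}$ and $\Gs=(z-\Zs)^{-1}$. By (\ref{detf}),
\begin{equation}\label{shift}
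\Ts\bigl(x,\tf\pm[z^{-1}]\bigr)=e^{\str\xi(\tf,\g)}\,
\sdet(1-\g/z)^{\mp1}\det(\As\pm\eta\Zs\Gs),\qquad
\As=x-\Xs+\eta\,\theta_\tf(\Zs).
\end{equation}
By Theorem \ref{th:main}, $\Gs$ and (\ref{shift}) are rational in $z$ with poles
only at the $g_a$. Draw a cut from $0$ to $\infty$ avoiding these points, and
let $\mathcal{C}$ be a closed contour on the Riemann sphere which separates the
cut from them.

\begin{theor}\label{th:bil}
For all $x,x',\tf,\tf'$,
\[
\oint_{\mathcal C}z^{(x-x')/\eta}\,e^{\xi(\tf-\tf',z)}\,
\Ts\bigl(x,\tf-[z^{-1}]\bigr)\,\Ts\bigl(x',\tf'+[z^{-1}]\bigr)\,dz=0 .
\]
\end{theor}

That determinants subject to a rank one condition are tau-functions is well
known \cite{Wilson,KG,Iliev}. We include the computation in the form needed
here.

\paragraph{Proof.}
Let $\As'$ be $\As$ with $x',\tf'$ in place of $x,\tf$. By continuity in $x$
and $x'$ we may assume that $\As$ and $\As'$ are invertible. Put
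$\vec h=\eta(\Hf_1,\ldots,\Hf_L)^{\mathsf t}$,
$\vec 1=(1,\ldots,1)^{\mathsf t}$ and $\Es=\vec h\,\vec 1^{\,\mathsf t}$. From
(\ref{Z}) we get $[\Xs,\Zs]=\eta\Zs-\Es$, so
$[\As,\Zs]=[\As',\Zs]=\Es-\eta\Zs$. It follows that
\[
(\As-\eta\Zs\Gs)(z-\Zs)=(z-\Zs)(\As-\Gs\Es),\qquad
(z-\Zs)(\As'+\eta\Zs\Gs)=(\As'+\Es\Gs)(z-\Zs),
\]
and that $[\As,\Gs]=\Gs\Es\Gs-\eta\Zs\Gs^2$. Since $\Es$ has rank one,
\begin{align*}
\frac{\det(\As-\eta\Zs\Gs)\det(\As'+\eta\Zs\Gs)}{\det\As\,\det\As'}
&=\bigl(1-\vec 1^{\,\mathsf t}\As^{-1}\Gs\vec h\bigr)
\bigl(1+\vec 1^{\,\mathsf t}\Gs\As'^{-1}\vec h\bigr)\\
&=1+\vec 1^{\,\mathsf t}\As^{-1}\bigl(\As\Gs-\Gs\As'-\Gs\Es\Gs\bigr)\As'^{-1}\vec h\\
&=1+\vec 1^{\,\mathsf t}\As^{-1}\bigl(\Gs(\As-\As')-\eta\Zs\Gs^2\bigr)\As'^{-1}\vec h .
\end{align*}
The superdeterminants in (\ref{shift}) cancel in the product of the two
T-operators. It remains to integrate the last line against
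$f(z)=z^{(x-x')/\eta}e^{\xi(\tf-\tf',z)}$, which is holomorphic off the cut.
Orient $\mathcal{C}$ so that it winds once around each $g_a$. The term $1$
contributes nothing, and Cauchy's formula gives
\[
\oint_{\mathcal C}f(z)\bigl(\Gs(\As-\As')-\eta\Zs\Gs^2\bigr)\frac{dz}{2\pi\mathrm{i}}
=f(\Zs)(\As-\As')-\eta\Zs\,(\partial_zf)(\Zs).
\]
This vanishes, because
$\eta z\,\partial_zf=\bigl(x-x'+\eta\theta_\tf(z)-\eta\theta_{\tf'}(z)\bigr)f$
and $\As-\As'=x-x'+\eta\theta_\tf(\Zs)-\eta\theta_{\tf'}(\Zs)$. $\blacksquare$

\section{Concluding remarks}

\begin{itemize}
\item[a)] The proof explains why the RS matrix occurs and why the grading does
not. The denominators of $\Zs$ sit at the zeros of the unitarity factor in
(\ref{YB}), and that factor is determined by $\Pf^2=\If$ alone.
\item[b)] For trigonometric $R$-matrices the eigenvalues of the Lax matrix form
strings \cite{BLZZ}. Such $R$-matrices do not tend to the identity at infinity,
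so the last step of our proof would have to be changed. We have not carried
this out.
\item[c)] We have not addressed the converse question raised in \cite{TZZ}:
which solutions of the equations of Section 3.3 belong to which spin chain.
\end{itemize}

\section*{Appendix: The case $L=2$}
\addcontentsline{toc}{section}{Appendix: The case $L=2$}

Here $\Hf_1=\g^{(1)}\Rf_{12}$ and $\Hf_2=\Rf_{21}\g^{(2)}$. With
$x_{12}=x_1-x_2$,
\[
\Hf_1+\Hf_2=\g^{(1)}+\g^{(2)},\qquad
\Hf_1\Hf_2=\Bigl(1-\frac{\eta^2}{x_{12}^2}\Bigr)\g^{(1)}\g^{(2)} .
\]
Both kinds of pole are visible, and both cancel, in
\[
\tr\Zs^2=\Hf_1^2+\Hf_2^2-\frac{2\eta^2\,\Hf_1\Hf_2}{x_{12}^2-\eta^2}
=\bigl(\g^{(1)}\bigr)^2+\bigl(\g^{(2)}\bigr)^2 .
\]
If $t_1=t$ is the only non-zero time, then
\[
\det(x-\Xs+\eta t\Zs)=\bigl(x-x_1+\eta t\g^{(1)}\bigr)
\bigl(x-x_2+\eta t\g^{(2)}\bigr)+\eta^2t\,\Pf_{12}\,\g^{(2)},
\]
in agreement with the recursion (\ref{rec}).

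\begin{thebibliography}{99}

\bibitem{Kulish} P. Kulish, \emph{Integrable graded magnets},
J. Soviet Math. {\bf 35} (1986) 2648--2662.

\bibitem{RS} S. Ruijsenaars and H. Schneider, \emph{A new class of integrable
systems and its relation to solitons}, Ann. Phys. {\bf 170} (1986) 370--405.

\bibitem{TZZ} Z. Tsuboi, A. Zabrodin and A. Zotov, \emph{Supersymmetric quantum
spin chains and classical integrable systems}, JHEP {\bf 05} (2015) 086,
arXiv:1412.2586.

\bibitem{AKLTZ} A. Alexandrov, V. Kazakov, S. Leurent, Z. Tsuboi and
A. Zabrodin, \emph{Classical tau-function for quantum spin chains},
JHEP {\bf 09} (2013) 064.

\bibitem{GZZ} A. Gorsky, A. Zabrodin and A. Zotov, \emph{Spectrum of quantum
transfer matrices via classical many-body systems}, JHEP {\bf 01} (2014) 070,
arXiv:1310.6958.

\bibitem{Z25} A. Zabrodin, \emph{Classical facets of quantum integrability},
arXiv:2501.18557.

\bibitem{T26} Z. Tsuboi, \emph{Baxter $Q$-operators from a Schwinger-boson
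construction of the master $T$-operator and the mKP hierarchy},
Nucl. Phys. B {\bf 1033} (2026) 117716, arXiv:2607.17642.

\bibitem{KSZ} P. Koroteev, D. Sage and A. Zeitlin, \emph{$(SL(N),q)$-opers, the
$q$-Langlands correspondence, and quantum/classical duality}, arXiv:1811.09937.

\bibitem{K26} P. Koroteev, \emph{The diamond of integrability},
arXiv:2612.14966.

\bibitem{ZZ} A. Zabrodin and A. Zotov, \emph{QKZ-Ruijsenaars correspondence
revisited}, arXiv:1704.04527.

\bibitem{GrZZ} A. Grekov, A. Zabrodin and A. Zotov, \emph{Supersymmetric
extension of qKZ-Ruijsenaars correspondence}, arXiv:1810.12658.

\bibitem{MTV} E. Mukhin, V. Tarasov and A. Varchenko, \emph{Gaudin Hamiltonians
generate the Bethe algebra of a tensor power of vector representation of
$gl_N$}, arXiv:0904.2131.

\bibitem{FR} I. Frenkel and N. Reshetikhin, \emph{Quantum affine algebras and
holonomic difference equations}, Commun. Math. Phys. {\bf 146} (1992) 1--60.

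\bibitem{BB} A. B. Balantekin and I. Bars, \emph{Dimension and character
formulas for Lie supergroups}, J. Math. Phys. {\bf 22} (1981) 1149--1162.

\bibitem{BR} A. Berele and A. Regev, \emph{Hook Young diagrams with
applications to combinatorics and to representations of Lie superalgebras},
Adv. Math. {\bf 64} (1987) 118--175.

\bibitem{Mac} I. Macdonald, \emph{Symmetric functions and Hall polynomials},
2nd ed., Oxford University Press, 1995.

\bibitem{KV} V. Kazakov and P. Vieira, \emph{From characters to quantum
(super)spin chains via fusion}, JHEP {\bf 10} (2008) 050.

\bibitem{Wilson} G. Wilson, \emph{Collisions of Calogero-Moser particles and an
adelic Grassmannian}, Invent. Math. {\bf 133} (1998) 1--41.

\bibitem{KG} A. Kasman and M. Gekhtman, \emph{Solitons and almost-intertwining
matrices}, arXiv:math-ph/0011011.

\bibitem{Iliev} P. Iliev, \emph{Rational Ruijsenaars-Schneider hierarchy and
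bispectral difference operators}, Physica D {\bf 229} (2007) 184--190.

\bibitem{BLZZ} M. Beketov, A. Liashyk, A. Zabrodin and A. Zotov,
\emph{Trigonometric version of quantum-classical duality in integrable
systems}, arXiv:1510.07509.

\end{thebibliography}

\end{document}
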